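\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\End{\mathrm{End}}
\def\F{\mathbb{F}}
\def\Ll{\mathbb{L}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\O{\mathcal{O}}

\title{Elementary pseudo-ovals\\ and products of Singer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pseudo-oval} consists of $q^n+1$ subspaces of dimension $n-1$ in
$\PG(3n-1,q)$, every three of which generate the space. It is
{\em elementary} if it comes from an oval of $\PG(2,q^n)$ by field reduction.
Rottey and Van de Voorde proved that, for $q>2$ even and $n$ prime, a
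pseudo-oval is elementary when all of its elements induce Desarguesian spreads.

We give a short, self-contained proof of this theorem by comparing the cosets
of three Singer groups. The argument works for every $n$ and needs only three
Desarguesian spreads. We also obtain the case $q=2$, and deduce that a finite
elation Laguerre plane with Desarguesian derivations at three pairwise
non-collinear points is ovoidal.
\end{abstract}

\section{Introduction}

This paper gives a simple proof of the theorem of Rottey and Van de Voorde
\cite{RV} that recognises elementary pseudo-ovals from their induced spreads.
Subsection \ref{arcs} reviews the earlier work and states our result, and
Subsection \ref{spreads} describes a Desarguesian spread by a field of linear
maps. Section \ref{singer} contains a lemma on the product of two Singer
groups. In Section \ref{main}, we derive the main theorem from this lemma and
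close with an application to Laguerre planes.

\subsection{Pseudo-arcs and their induced spreads}\label{arcs}

Throughout, $q$ is a prime power and $n$ is a positive integer. We identify a
subspace of a projective space with its underlying vector subspace.

\begin{definition}
A set $\A$ of $(n-1)$-spaces of $\PG(3n-1,q)$ is a {\em pseudo-arc} if every
three of its members generate $\PG(3n-1,q)$. It is a {\em pseudo-oval} if
$|\A|=q^n+1$, and a {\em pseudo-hyperoval} if $|\A|=q^n+2$.
\end{definition}

Suppose that the scalar multiplication of an $\F_q$-vector space $V$ is
extended so that $V$ becomes an $\F_{q^n}$-vector space. The one-dimensional
$\F_{q^n}$-subspaces then form a {\em Desarguesian spread} of $\PG(V)$. A
pseudo-arc is {\em elementary} if it lies in such a spread, that is, if it is
the image under field reduction of an arc of $\PG(2,q^n)$.

Projecting a pseudo-arc $\A$ from one of its elements $E$ turns the other
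elements into mutually disjoint $(n-1)$-spaces of the quotient $\PG(2n-1,q)$.
We say that $E$ {\em induces a Desarguesian spread} if these spaces belong to a
common Desarguesian spread. For a pseudo-oval there are $q^n$ of them. The only
way to complete them to a spread is to add the set of uncovered points, so our
terminology agrees with that of \cite{RV}.

For $q$ odd, Casse, Thas and Wild \cite{CTW} showed that one Desarguesian
induced spread already makes a pseudo-oval elementary. For $q$ even, the
following is known.

\begin{theorem}{\rm\cite{RV}}\label{RV}
Let $q=2^h$ with $h>1$, and let $n$ be prime. A pseudo-oval of $\PG(3n-1,q)$
is elementary if each of its elements induces a Desarguesian spread.
\end{theorem}

The proof in \cite{RV} passes to a pseudo-hyperoval and distinguishes two
cases according to its intersections with Segre varieties. The second case
goes through elation Laguerre planes and a characterisation of conics by
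subplanes. Thas \cite{Thas19} found a shorter proof, and showed for the same
$q$ and $n$ that $q^n-1$ Desarguesian induced spreads suffice for a
pseudo-hyperoval. He works with conjugate planes in $\PG(3n-1,q^n)$ and Segre
varieties, and excludes one case by a theorem of Kantor on designs. He notes
that $q=2$ and composite $n$ call for other arguments.

The question has also been studied for additive MDS codes, by Ball, Gamboa and
Lavrauw \cite{BGL} for $n=2$, and by Adriaensen and Ball \cite{AB}. The
following result is the closest to ours.

\begin{theorem}{\rm\cite[Theorem 1.1]{AB}}\label{AB}
Let $\A$ be a pseudo-arc of $\PG(3n-1,q)$ in which three elements induce
Desarguesian spreads. Then $\A$ is elementary if $n=2$ and $|\A|\geq 2q+3$, or
if $n=3$ and $|\A|\geq q^2+3+\delta_{2,q}$.
\end{theorem}

We use the same hypothesis of three elements, for arbitrary $n$.

\begin{rtheorem}
Let $\A$ be a pseudo-arc of $\PG(3n-1,q)$ with $|\A|\geq q^n-q+4$. If three
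elements of $\A$ induce Desarguesian spreads, then $\A$ is elementary.
\end{rtheorem}

Since $q^n+1\geq q^n-q+4$ for $q>2$, Theorem \ref{RV} is a special case. The
proof uses only linear algebra and basic properties of finite groups and
finite fields. For $n\in\{2,3\}$ and $q>2$, the bounds of Theorem \ref{AB}
remain better than ours.

The value $q=2$ can be included by quoting the existence of the nucleus, which
gives the following statement.

\begin{corollary}\label{all}
For all $q$ and $n$, a pseudo-oval or pseudo-hyperoval of $\PG(3n-1,q)$ is
elementary as soon as three of its elements induce Desarguesian spreads.
\end{corollary}

\subsection{Desarguesian spreads and Singer fields}\label{spreads}

Let $W$ be an $n$-dimensional vector space over $\F_q$. We view $\F_q$ as the
set of scalar maps in $\End(W)$, and write $U(a)=\{(x,ax)\mid x\in W\}$ for the
graph of $a\in\End(W)$.

\begin{definition}
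A {\em Singer field} is a subring $F$ of $\End(W)$ that contains $\F_q$ and is
a field of order $q^n$. Its cyclic multiplicative group $F^*$ is a
{\em Singer group}.
\end{definition}

The space $W$ is one-dimensional over a Singer field $F$. Hence an element of
$\End(W)$ that commutes with all elements of $F$, being an $F$-linear map,
belongs to $F$.

The next lemma is the classical description of a Desarguesian spread by a
spread set (see \cite{BB}). We add the short proof.

\begin{lemma}\label{field}
If a Desarguesian spread $\D$ of $\PG(W\oplus W)$ contains $W\oplus 0$,
$0\oplus W$ and $U(1)$, then $\D=\{0\oplus W\}\cup\{U(a)\mid a\in F\}$ for some
Singer field $F$.
\end{lemma}

\begin{proof}
Consider an $\F_{q^n}$-structure on $W\oplus W$ that defines $\D$.
Multiplication by $\lambda\in\F_{q^n}$ preserves $W\oplus 0$ and $0\oplus W$,
so it has the form $(x,y)\mapsto(a_\lambda x,b_\lambda y)$. It also preserves
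$U(1)$, so $a_\lambda=b_\lambda$. The map $\lambda\mapsto a_\lambda$ is an
$\F_q$-algebra embedding, and its image $F$ is a Singer field. An element
$a\in F$ commutes with every $a_\lambda$, so $U(a)$ is an $\F_{q^n}$-subspace
with $q^n$ vectors, and therefore lies in $\D$. Together with $0\oplus W$, this
accounts for all $q^n+1$ elements of $\D$.
\end{proof}

\section{Products of Singer groups}\label{singer}

We show that two different Singer groups never permute. The idea of
conjugating by both $g$ and $1+g$ is taken from the usual proof of the
Cartan--Brauer--Hua theorem \cite{Brauer}.

\begin{lemma}\label{permute}
If $F$ and $G$ are Singer fields in $\End(W)$ with $F^*G^*\subseteq G^*F^*$,
then $F=G$.
\end{lemma}

\begin{proof}
Suppose that $F\neq G$ and let $g$ be a generator of $G^*$, so that
$g\notin F$. Put $K=F\cap G$ and $L=F\cap gFg^{-1}$. We claim that
$L\subseteq K$.

Both $L$ and $g^{-1}Lg$ are subfields of $F$. They have the same order, so they
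coincide. Thus every power of $g$ normalises $L$. This includes $1+g$, which is
a non-zero element of $G$ because $g\notin F$. For $a\in L$, we can therefore
find $b,c\in L$ with
\[
ag=gb \qquad\text{and}\qquad a(1+g)=(1+g)c.
\]
Subtracting gives $a-c=g(c-b)$. As $g\notin F$, this forces $b=c$, and then
$a=c=b$. So $a$ commutes with $g$, hence with all of $G$. It follows that
$a\in G$, which proves the claim.

The formula $|AB|=|A||B|/|A\cap B|$ for subgroups $A,B$ of a finite group now
yields
\[
|F^*gF^*|=|F^*(gF^*g^{-1})|=\frac{(q^n-1)^2}{|L^*|}
\geq\frac{(q^n-1)^2}{|K^*|}=|G^*F^*|.
\]
By hypothesis, $F^*gF^*\subseteq G^*F^*$, so these two sets are equal. But then
$1\in F^*gF^*$, which contradicts $g\notin F$.
\end{proof}

\section{From three spreads to one field}\label{main}

The three Desarguesian spreads will give us three Singer fields $F$, $G$ and
$H$. We will see that $G^*F^*=H^*F^*$, and that this equality implies the
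hypothesis of Lemma \ref{permute}.

\subsection{The proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
Write $\A=\{E_1,\ldots,E_k\}$, where $E_1,E_2,E_3$ induce Desarguesian spreads,
and note that $k\geq 4$. The underlying vector space is
$V=E_1\oplus E_2\oplus E_3$. For $i\geq 4$, the space $E_i$ meets the sum of
any two of these summands trivially, so it projects bijectively onto each
summand. We use the three projections of $E_4$ to identify the summands with
one space $W$. Then $V=W\oplus W\oplus W$ and
\[
E_i=\{(x,f_ix,g_ix)\mid x\in W\},\qquad i=4,\ldots,k,
\]
where $f_i,g_i\in\GL(W)$ and $f_4=g_4=1$. Put $h_i=g_if_i^{-1}$.

Projecting from $E_3$, $E_2$ or $E_1$ amounts to deleting the third, second or
first coordinate. This sends $E_i$ to $U(f_i)$, $U(g_i)$ or $U(h_i)$,
respectively. In each case the two remaining summands go to $W\oplus0$ and
$0\oplus W$, and $E_4$ goes to $U(1)$. By Lemma \ref{field}, there are Singer
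fields $F,G,H$ such that
\[
f_i\in F^*,\qquad g_i\in G^*,\qquad h_i\in H^*,\qquad i=4,\ldots,k.
\]

The spaces $U(f_i)$ are mutually disjoint, so the $f_i$ are distinct. There are
$k-3\geq q^n-q+1$ of them, so they miss at most $q-2$ elements of $F^*$. In
particular, they meet every coset of $\F_q^*$ in $F^*$. The same applies to the
$g_i$ and the $h_i$, and we obtain
\begin{equation}\label{cosets}
F^*=\bigcup_i f_i\F_q^*,\qquad G^*=\bigcup_i g_i\F_q^*,\qquad
H^*=\bigcup_i h_i\F_q^*.
\end{equation}

Since $g_i=h_if_i$, we have $g_iF^*=h_iF^*$. Taking the union over $i$ and
using (\ref{cosets}), we find that
\[
G^*F^*=H^*F^*.
\]
This set is invariant under left multiplication by $G^*$ and by $H^*$. It is
therefore invariant under left multiplication by the non-zero scalars and by
every $f_i=h_i^{-1}g_i$, and so, by (\ref{cosets}), under left multiplication
by $F^*$. As it contains $G^*$, we get $F^*G^*\subseteq G^*F^*$. Lemma
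\ref{permute} now gives $F=G$.

Let $F\cong\F_{q^n}$ act on $V$ by $a(x,y,z)=(ax,ay,az)$. The spaces
$E_1,E_2,E_3$ are invariant under this action. So are $E_4,\ldots,E_k$, because
$f_i$ and $g_i$ lie in the commutative ring $F$. Every element of $\A$ is thus
a one-dimensional $F$-subspace of $V$, and $\A$ is elementary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
The Main Theorem covers all pseudo-hyperovals, and all pseudo-ovals with $q>2$.
Let $\O$ be a pseudo-oval with $q=2$. Thas \cite{Thas71} proved that every
pseudo-oval in even characteristic lies in a pseudo-hyperoval; let $\H$ be one
containing $\O$. The projection of $\H$ from $E\in\O$ is the unique spread
containing the projection of $\O$ from $E$. Hence three elements of $\H$ induce
Desarguesian spreads. So $\H$ is elementary, and its subset $\O$ is elementary
too.
\end{proof}

\subsection{An application to Laguerre planes}

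For the terminology of this subsection we refer to \cite[Section 2]{RV}. We
quote three facts, none of which was used above.
\begin{itemize}\setlength{\itemsep}{-1pt}
\item[(i)] Every finite elation Laguerre plane is isomorphic to the plane
$L(\overline{\O})$ built from the dual $\overline{\O}$ of some pseudo-oval $\O$
\cite{Steinke}. The lines of this plane correspond to the elements of $\O$.
\item[(ii)] The derived affine plane at a point on the line corresponding to
$E\in\O$ is Desarguesian exactly when $E$ induces a Desarguesian spread
\cite[Section 3]{RV}.
\item[(iii)] If $\O$ is elementary, then $L(\overline{\O})$ is ovoidal
\cite[Section 2]{RV}.
\end{itemize}
With these, Corollary \ref{all} strengthens the final theorem of \cite{RV},
which asks for a Desarguesian derivation on every line and restricts $q$
and $n$.

\begin{theorem}
Let $\Ll$ be a finite elation Laguerre plane. If the derived affine planes at
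three points on three different lines are Desarguesian, then $\Ll$ is ovoidal.
\end{theorem}

\begin{proof}
By (i), we may take $\Ll=L(\overline{\O})$. By (ii), three elements of $\O$
induce Desarguesian spreads. Corollary \ref{all} shows that $\O$ is elementary,
and (iii) completes the proof.
\end{proof}

\end{document}
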